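\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ab}{\mathsf{ab}}
\newcommand{\cd}{\mathsf{cd}}
\newcommand{\cb}{\mathsf{cb}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\HI}{\mathsf{H}}
\newcommand{\LO}{\mathsf{L}}
\newcommand{\lr}{\leftrightarrow}

\title{Motion Planning Without Tunnels:\\
Characterizing Which Reversible Deterministic Gadgets Are Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine, Hendrickson, and Lynch proved that 1-player motion planning with a reversible deterministic gadget is either in NL or PSPACE-complete, provided that the gadget's locations are paired into fixed tunnels. They asked whether the tunnel restriction can be removed. We remove it. For every finite set of reversible deterministic gadgets whose traversals each join two different locations, motion planning is in L, NL-complete, or PSPACE-complete. The hard case arises when some traversal from $a$ to $b$ creates or destroys a traversal that ends at a third location. Any gadget with this property simulates a locking 2-toggle without crossings, so hardness also holds in the plane, for every cyclic order of the locations. The remaining hypotheses are needed: P-complete problems appear if a traversal may return to its entrance in a new state, or if gadgets may be nondeterministic.
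\end{abstract}

\section{Introduction}

Many puzzles ask whether a robot can reach a goal in an environment that changes locally as the robot passes. The gadget framework of Demaine, Grosof, Lynch, and Rudoy~\cite{DGLR} and of Demaine, Hendrickson, and Lynch~\cite{DHL} models such an environment as a network of finite-state devices. Its aim is to tell from a single device whether networks of that device are hard.

The central result of~\cite{DHL} does this for reversible deterministic gadgets on \emph{tunnels}, where each entrance is permanently paired with one exit. Motion planning is PSPACE-complete, even in the plane, if using one tunnel can open or close another, and it is in NL otherwise. This extended the two-state case from~\cite{DGLR}, and it underlies hardness proofs for block-pulling puzzles~\cite{Pull} and modular robots~\cite{Pivot}.

The tunnel restriction excludes every gadget that routes the robot according to its state, such as a spinner, a fork, or a fan-in. Lifting it is part of the second open problem in~\cite{DHL}. The earlier results we know of for reversible deterministic gadgets without tunnels concern particular gadgets. Spinners and deterministic forks are studied in~\cite{DGLR}, which leaves the characterization incomplete even for two states and three locations. Tsukiji and Hagiwara~\cite{TH} and Demaine, Hearn, Hendrickson, and Lynch~\cite{DHHL} prove hardness for the 3-spinner, and for a switch, a reversible fan-in, and a weak crossover used together. Hendrickson~\cite{Gizmos} develops a general theory of simulations between gadgets.

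In this paper, we characterize reversible deterministic gadgets with any number of states and any pattern of traversals between different locations. Table~\ref{tab:results} compares this with earlier work.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Reversible deterministic gadgets} & \textbf{1-player motion planning} & \textbf{Source}\\
\hline
Tunnels, at most two states & P vs.\ PSPACE-complete & \cite{DGLR}\\
Tunnels & NL vs.\ PSPACE-complete & \cite{DHL}\\
All button-free gadgets & NL vs.\ PSPACE-complete & \S\ref{sec:main}\\
Buttons allowed & P-complete also occurs & \S\ref{sec:limits}\\
\hline
\end{tabular}
\caption{Each class contains the one above it. In the first three rows the characterization is full, and hardness holds for planar systems.}
\label{tab:results}
\end{table}

\subsection{Gadget Model}

We use the model of~\cite{DHL}. A \emph{gadget} has finitely many \emph{states} and \emph{locations}. A \emph{transition} from $(q,a)$ to $(q',b)$ lets the robot enter at $a$ when the state is $q$ and leave at $b$, after which the state is $q'$. In that case we call $a\to b$ a \emph{traversal of}~$q$.

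A \emph{system} is a collection of gadgets with initial states, together with an undirected connection graph on their locations. The robot moves freely within each connected component of this graph, which we call a \emph{hallway}. In \emph{1-player motion planning} with a set $S$ of gadgets, the input is a system of copies of members of $S$, a start, and a goal. The question is whether the robot can get from the start to the goal.

In the \emph{planar} problem, each gadget is a disk with its locations in a prescribed cyclic order, and the system must be drawn without crossings. As in~\cite{DHL}, gadgets may be rotated and reflected.

\subsection{Gadget Types}

A gadget is \emph{reversible} if the reverse of every transition is a transition, and \emph{deterministic} if at most one transition leaves each pair $(q,a)$. The transitions of a gadget with both properties form a matching on these pairs, and we write them as $(q,a)\lr(q',b)$.

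A \emph{button} is a transition that enters and leaves at the same location and changes the state. (A transition that changes neither location nor state has no effect, and we delete it.) Tunnel gadgets, spinners, forks, and fan-ins are all \emph{button-free}.

The \emph{locking 2-toggle} (L2T) of~\cite{DHL} has locations $a,b,c,d$, states $0,\ab,\cd$, and transitions
\begin{equation}\label{eq:l2t}
(0,a)\lr(\ab,b),\qquad (0,c)\lr(\cd,d).
\end{equation}
Up to reflection, four locations have three cyclic orders: \emph{parallel} $(a,b,d,c)$, \emph{antiparallel} $(a,b,c,d)$, and \emph{crossing} $(a,c,b,d)$. The \emph{1-toggle} has just the locations $a,b$, the states $0,\ab$, and the first transition in~\eqref{eq:l2t}. It is a one-way passage that reverses when used.

\subsection{Our Characterization}

\begin{definition}
A gadget is \emph{interacting} if it has a transition from $(q,a)$ to $(q',b)$ and locations $c,d$ with $d\notin\{a,b\}$ such that $c\to d$ is a traversal of exactly one of $q$ and $q'$.
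\end{definition}

For tunnel gadgets this is the interacting-tunnels condition of~\cite{DHL}. In general it treats entrances and exits differently: $d$ must be a third location, but $c$ need not be. It can be checked by one pass over the transitions.

\begin{theorem}\label{thm:main}
Let $S$ be a finite set of button-free reversible deterministic gadgets.
\begin{enumerate}
\item If some gadget in $S$ is interacting, then 1-player motion planning with $S$ is PSPACE-complete. So is the planar problem, for any cyclic orders of the locations.
\item Otherwise, both problems are in NL. The general problem is NL-complete if some state has a traversal $x\to y$ but not $y\to x$, and is in L if no state does.
\end{enumerate}
\end{theorem}

The difficulty lies in what it means for $a\to b$ to destroy $c\to d$. On tunnels, a robot that then enters at $c$ is stopped. Without tunnels, it may instead come out at $a$. We call this a \emph{leak}. Placing 1-toggles around the gadget, as in~\cite{DHL}, does not prevent it, because a robot leaking out at $a$ looks like a robot undoing $a\to b$. After a leak, the robot can drive the gadget into states about which we know nothing.

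Our constructions allow leaks but send each leaking robot to a dead end, from which it must return. We obtain the dead ends from the leak itself: with $d$ left unconnected, the gadget merges two paths and gives one of them priority. The only PSPACE-hardness result we take from earlier work is that of the planar L2T.

Section~\ref{sec:limits} shows that the dichotomy does not extend to gadgets with buttons, unless $\mathrm{NL}=\mathrm{P}$ or $\mathrm{P}=\mathrm{PSPACE}$. We do not classify those gadgets.

\section{1-Player Unbounded Motion Planning}\label{sec:main}

In this section, we prove Theorem~\ref{thm:main}, beginning with the easy half. Section~\ref{sec:partial} introduces gadgets whose behavior is only partly known. Section~\ref{sec:extract} extracts a few such gadgets from any interacting gadget. Section~\ref{sec:seal} builds an L2T from them when their locations are in parallel order, and Section~\ref{sec:planar} handles the other orders. Section~\ref{sec:hard} concludes the proof.

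\begin{theorem}\label{thm:easy}
In a system of non-interacting gadgets, the robot can reach the goal if and only if the goal is reachable in the directed graph formed by the connections and the traversals of the initial states. In particular, motion planning with such gadgets is in NL.
\end{theorem}

\begin{proof}
A move changes only traversals that end at one of the two locations it uses. So the traversals ending in a hallway keep their initial status until the robot first arrives in that hallway. The first arrival in each hallway other than the start therefore uses an initial traversal from a hallway visited earlier. By induction, every visited hallway is reachable in the graph.

Conversely, take a path in the graph that enters no hallway twice. Each of its traversals ends in a hallway not yet visited, so it is still available when the robot needs it.
\end{proof}

\subsection{Partial Gadgets}\label{sec:partial}

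As in~\cite{TH,DHHL}, we specify only part of a gadget's behavior and make sure that the rest is never used. Since our robot has choices, we must rule out the unspecified behavior on all of its possible walks.

A \emph{partial gadget} has states, cyclically ordered locations, a set of \emph{forbidden} state/location pairs, and a matching of transitions on the remaining pairs. A pair that is neither matched nor forbidden is \emph{blocked}. A reversible deterministic gadget is a partial gadget with no forbidden pairs.

A \emph{network} is a collection of partial gadgets connected without crossings inside a disk. Some locations, lying in different hallways, are placed on the boundary and called \emph{terminals}. We write $X.a$ for location $a$ of gadget $X$. A \emph{configuration} assigns a state to each gadget. A \emph{position} is a configuration together with the hallway containing the robot. It is \emph{safe} if no location in that hallway forms a forbidden pair with the state of its gadget.

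\begin{definition}
A network \emph{realizes} a partial gadget $P$ if its terminals are the locations of $P$, in cyclic order, and there is an injective map $\varphi$ from states of $P$ to configurations with the following property. For every pair $(q,x)$ that is not forbidden:
\begin{itemize}
\item all positions reachable from $(\varphi(q),x)$ are safe; and
\item the reachable positions at terminals are exactly $(\varphi(q),x)$ and, if $P$ has a transition $(q,x)\lr(q',y)$, the position $(\varphi(q'),y)$.
\end{itemize}
\end{definition}

Our last construction has some extra configurations that the robot can reach but gains nothing from. For it we need a slightly weaker notion.

\begin{definition}\label{def:sim}
A network with terminals $a,b,c,d$ \emph{simulates} an L2T if there are a set $\Sigma$ of configurations, a map $\pi$ from $\Sigma$ to the states of the L2T, and a choice of $\varphi(q)\in\pi^{-1}(q)$ for each state $q$, such that:
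\begin{itemize}
\item for each transition $(q,x)\lr(q',y)$, the robot can walk between $(\varphi(q),x)$ and $(\varphi(q'),y)$; and
\item from each terminal position $(\sigma,x)$ with $\sigma\in\Sigma$, only safe positions are reachable, and every reachable terminal position $(\sigma',y)$ has $\sigma'\in\Sigma$, with $(\pi(\sigma'),y)$ equal or matched to $(\pi(\sigma),x)$.
\end{itemize}
\end{definition}

Realizing an L2T is a special case of simulating one. We say that gadgets realize or simulate something if a network of copies of them does.

\begin{lemma}\label{lem:subst}
Suppose that a network $N$ realizes $P$, or simulates an L2T. This remains true when each gadget in $N$ is replaced by a network realizing it.
\end{lemma}

\begin{proof}
Cut a walk in the new network at its visits to hallways of $N$. Each piece lies within one replacement. If a piece starts at a safe position of $N$, then all its positions are safe, and if it reaches a hallway of $N$ again, it has either changed nothing or performed one transition of the replaced gadget. By induction, a walk from a permitted starting position is safe and projects to a walk in $N$. Conversely, every transition in $N$ can be carried out in the new network.
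\end{proof}

We use three observations throughout.
\begin{description}
\item[Restriction.] A robot that leaves a gadget at an unconnected location other than a terminal can only undo its move. So a reversible deterministic gadget realizes its restriction to any subset of its locations.
\item[Forced walks.] A robot that arrives in a hallway with two locations can undo its last move and has at most one other move. Only hallways with three or more locations offer a real choice.
\item[Gluing.] Suppose that two disks have ends in the cyclic orders $(x,y,\alpha)$ and $(y',x',\beta)$, where $\alpha$ and $\beta$ are lists. Joining $x$ to $x'$ and $y$ to $y'$ creates no crossing and leaves the cyclic order $(\alpha,\beta)$.
\end{description}

We need three relatives of the L2T. Each has locations $a,b,c,d$ and the transitions~\eqref{eq:l2t}, together with the additions below. Its states are those that occur in its transitions.

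\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Partial gadget} & \textbf{Further transitions} & \textbf{Forbidden pairs}\\
\hline
half lock & none & $(\cd,a)$\\
leaky half lock & $(\ab,c)\lr(\cb,a)$ & $(\cd,a)$, $(\cb,b)$\\
leaky lock & $(\ab,c)\lr(\cb,a)$, \ $(\cd,a)\lr(\ad,c)$ & $(\cb,b)$, $(\ad,d)$\\
\hline
\end{tabular}
\end{center}

We also need a \emph{merge}, with a high input $h$, a low input $\ell$, and an output $o$. It has states $0,\HI,\LO$ and transitions
\[
(0,h)\lr(\HI,o),\qquad (0,\ell)\lr(\LO,o).
\]
There are two kinds of merge. The first has nothing else, and is the reversible fan-in of~\cite{TH,DHHL} with its unspecified entries blocked. The second also has a state $\HI'$, the transition $(\LO,h)\lr(\HI',\ell)$, and the forbidden pair $(\HI',o)$. In both kinds, $(\HI,\ell)$ is blocked: using the high input shuts the low one. Our constructions work with either kind. By reflection, both cyclic orders of a merge are available.

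\subsection{Reducing to Leaky Half Locks}\label{sec:extract}

Fix an interacting button-free reversible deterministic gadget $G$, with any cyclic order. We first isolate the interaction on four distinct locations.

\begin{lemma}\label{lem:four}
$G$ realizes a button-free reversible deterministic gadget $G'$ with exactly four locations $a,b,c,d$ and a transition $(q,a)\lr(q',b)$ such that $c\to d$ is a traversal of $q$ but not of $q'$.
\end{lemma}

\begin{proof}
Take a transition and locations witnessing that $G$ is interacting. Reversing the transition if necessary, assume that $c\to d$ is a traversal of $q$ and not of $q'$. We have $d\notin\{a,b\}$ by definition, $a\ne b$ and $c\ne d$ because there are no buttons, and $c\ne a$ by determinism. If $c\neq b$, restrict to these four locations.

If $c=b$, take two copies $G_1,G_2$ of the restriction to $\{a,b,d\}$ and join $G_1.b$ to $G_2.b$. The other four locations are the terminals. A robot entering one copy is blocked, leaves by the other terminal of that copy, or reaches the joint. At the joint, the second copy either blocks it or sends it to one of its own terminals. So the network realizes a button-free reversible deterministic gadget whose states are pairs of states of $G$.

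State $(q,q)$ has the traversals $G_1.a\to G_2.d$ and $G_2.a\to G_1.d$. After the first, $G_1$ is in state $q'$, where entering at $b$ leads to $a$. Thus the second traversal is gone.
\end{proof}

The next proof adapts the construction of a 1-toggle in~\cite[Section~2.1]{DHL}.

\begin{lemma}\label{lem:toggle}
$G'$ realizes a 1-toggle.
\end{lemma}

\begin{proof}
Let $E$ be the partial gadget with states $1,2$, locations $x,y$, the transition $(1,x)\lr(2,y)$, and the forbidden pair $(2,x)$. We first realize $E$. If some state of $G'$ has a traversal $x\to y$ but not $y\to x$, it suffices to restrict to $\{x,y\}$.

Otherwise, every traversal of every state is available in both directions. We may then exchange the names $c$ and $d$, so assume that $c$ is next to $a$ in the cyclic order. State $q'$ has $b\to a$, and hence $a\to b$. It has no traversal from $d$: the reverse of $d\to a$ or $d\to b$ would violate determinism, and the reverse of $d\to c$ is absent. Join $a$ to $c$, and let $x=b$ and $y=d$. In state $q'$, the terminal $y$ is blocked, while entering at $x$ gives the forced walk $b\to a$, $c\to d$. This realizes $E$.

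Now join the locations $x$ of two copies $E_1,E_2$. In configuration $(2,1)$, entering at $E_1.y$ leads through the safe position at the joint, with configuration $(1,1)$, to $E_2.y$, with configuration $(1,2)$. The terminal $E_2.y$ is blocked in $(2,1)$, and $E_1.y$ is blocked in $(1,2)$. This is a 1-toggle.
\end{proof}

\begin{lemma}\label{lem:extract}
Either $G$ realizes an L2T, or $G$ realizes both a leaky half lock and a merge.
\end{lemma}

\begin{proof}
Attach a 1-toggle to each location of $G'$, and give its outer end the name of that location. This realizes a reversible deterministic gadget $X$. A state of $X$ consists of a state of $G'$ and the set $I$ of locations whose 1-toggle points inward. Its traversals are the traversals $x\to y$ of $G'$ with $x\in I$ and $y\notin I$, and such a traversal replaces $x$ by $y$ in $I$.

Let $0$ be the state $(q,\{a,c\})$. Let $\ab$ and $\cd$ be the states reached from it by $a\to b$ and $c\to d$. In $\ab$ we have $I=\{b,c\}$. Since $c\to d$ is absent, the only possible traversal besides $b\to a$ is $c\to a$. In $\cd$ we have $I=\{a,d\}$, so besides $d\to c$ there is at most one traversal, either $a\to b$ or $a\to c$.

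\medskip\noindent\textbf{Case 1: $\ab$ has $c\to a$, or $\cd$ has $a\to c$.}
Exchanging the names $(a,b)$ and $(c,d)$ if necessary, assume the former. Call the resulting state $\cb$. It has $I=\{a,b\}$, so $c$ and $d$ are blocked there. Thus the states $0,\ab,\cd,\cb$ realize a leaky half lock.

For the merge, leave $d$ unconnected and put $h=b$, $\ell=c$, and $o=a$. Represent the merge states $0,\HI,\LO$ by the states $\ab,0,\cb$ of $X$, respectively. The pair $(\HI,\ell)$ is blocked because it leads only to $d$. In state $\cb$, a traversal from $b$ can end only at $c$ or $d$. If $b\to c$ is absent, we have a merge of the first kind. Otherwise, $b\to c$ leads to a state with $I=\{a,c\}$, in which $b$ is blocked. This state differs from state $0$ of $X$ because it has $c\to b$. Taking it as $\HI'$ gives a merge of the second kind.

\medskip\noindent\textbf{Case 2: neither traversal exists.}
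Take two copies $X_1,X_2$. If $X$ is parallel, join $X_1.b$ to $X_2.c$ and $X_1.d$ to $X_2.a$. Otherwise $a$ and $d$ are adjacent, and we join $X_2.d$ to $X_1.a$ and $X_1.d$ to $X_2.a$. Both are gluings, so there are no crossings.

Either way we get two lines. The first passes through $a\to b$ of $X_1$ and $c\to d$ of $X_2$, in some order. The second passes through $c\to d$ of $X_1$ and $a\to b$ of $X_2$. From $(0,0)$, the first line leads to $(\ab,\cd)$. In that configuration the entrance of the first line and the exit of the second are blocked. A robot entering the second line either is blocked at $X_2.a$ or arrives at $X_1.c$, where it is blocked. The same argument applies with the lines exchanged, and both exits are blocked in $(0,0)$. So the configurations $(0,0)$, $(\ab,\cd)$, $(\cd,\ab)$ realize an L2T.
\end{proof}

\subsection{Reducing to Locking 2-Toggles}\label{sec:seal}

We now remove the leak. The left network in Figure~\ref{fig:networks} contains a ring through $D,M,s,C,B$. Initially the high input of $M$ is in use, which shuts the route from $U.a$ through $M$ to $U.c$. To get through $U$, the robot must first walk once around the ring and release $M$. That walk closes $C$. It also uses the high input of $D$, so that a robot leaking from $B$ or $C$ is stopped at the low input of $D$.

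\begin{figure}[ht]
\centering
\tikzset{lock/.style={draw,minimum size=6.5mm,inner sep=1pt},
merge/.style={draw,circle,minimum size=7mm,inner sep=0pt},
hall/.style={circle,fill=gray!25,inner sep=1.5pt},
port/.style={font=\scriptsize,inner sep=1pt,auto}}
\newcommand{\wire}[4]{\draw (#1) -- node[port,pos=.15]{$#2{}$} node[port,pos=.85]{$#4{}$} (#3);}
\begin{tikzpicture}[scale=.85,baseline=0]
\node[merge] (D) at (0,1.2) {$D$};
\node[merge] (M) at (1.6,0) {$M$};
\node[hall] (s) at (1,-1.8) {$s$};
\node[lock] (C) at (-1.2,-1.8) {$C$};
\node[lock] (B) at (-1.9,.3) {$B$};
\node[lock] (U) at (3.7,-.7) {$U$};
\node[hall] (r) at (0,3) {$r$};
\node (a) at (-3.3,.3) {$a$};
\node (b) at (4.2,-2.2) {$b$};
\node (c) at (-2.8,-1.8) {$c$};
\node (d) at (-1.2,-3.2) {$d$};
\wire{D}{h}{M}{h} \wire{M}{o}{s}{} \wire{s}{}{C}{b}
\wire{C}{a}{B}{b} \wire{D}{\ell}{B}{a} \wire{r}{}{D}{o}
\wire{B}{c}{r}{} \wire{r}{}{U}{b} \wire{M}{\ell}{U}{a}
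\wire{U}{c}{s}{} \wire{B}{d}{a}{} \wire{U}{d}{b}{}
\wire{C}{c}{c}{} \wire{C}{d}{d}{}
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=.85,baseline=0]
\node[hall] (s1) at (-1,-1.1) {$s_1$};
\node[merge] (M1) at (-1,1.1) {$M_1$};
\node[hall] (s2) at (1,1.1) {$s_2$};
\node[merge] (M2) at (1,-1.1) {$M_2$};
\node[lock] (U1) at (-2.8,0) {$U_1$};
\node[lock] (U2) at (2.8,0) {$U_2$};
\node (a) at (-3.7,1.4) {$a$};
\node (b) at (-3.7,-1.4) {$b$};
\node (c) at (3.7,-1.4) {$c$};
\node (d) at (3.7,1.4) {$d$};
\wire{M1}{h}{s1}{} \wire{M1}{o}{s2}{}
\wire{M2}{h}{s2}{} \wire{M2}{o}{s1}{}
\wire{U1}{a}{M1}{\ell} \wire{U1}{c}{s1}{}
\wire{U2}{a}{M2}{\ell} \wire{U2}{c}{s2}{}
\wire{U1}{b}{a}{} \wire{U1}{d}{b}{}
\wire{U2}{b}{c}{} \wire{U2}{d}{d}{}
\end{tikzpicture}
\caption{Left: leaky half locks and merges realize a half lock (Lemma~\ref{lem:seal}). Right: half locks and merges simulate an L2T (Lemma~\ref{lem:ring}). Shaded nodes are hallways, and small labels are locations.}
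\label{fig:networks}
\end{figure}

\begin{lemma}\label{lem:seal}
Parallel leaky half locks and merges realize a parallel half lock.
\end{lemma}

\begin{proof}
Take leaky half locks $B,C,U$ and merges $D,M$. The internal hallways are
\begin{gather*}
r=\{B.c,\,D.o,\,U.b\},\qquad s=\{C.b,\,M.o,\,U.c\},\\
\{D.\ell,B.a\},\qquad \{B.b,C.a\},\qquad \{M.h,D.h\},\qquad \{U.a,M.\ell\}.
\end{gather*}
The terminals are $a=B.d$, $b=U.d$, $c=C.c$, and $d=C.d$. Listing states in the order $B,C,D,M,U$, put
\[
\varphi(0)=(\cd,0,\LO,\HI,\ab),\quad
\varphi(\ab)=(\ab,\ab,\HI,\LO,\cd),\quad
\varphi(\cd)=(\cd,\cd,\LO,\HI,\ab).
\]

The following walk carries out $(0,a)\lr(\ab,b)$.
\[
\begin{array}{r|c|ccccc|l}
 & \text{hallway} & B & C & D & M & U & \text{next move}\\
\hline
1 & a & \cd & 0 & \LO & \HI & \ab & B\colon d\to c\\
2 & r & 0 & 0 & \LO & \HI & \ab & D\colon o\to \ell\\
3 & \{D.\ell,B.a\} & 0 & 0 & 0 & \HI & \ab & B\colon a\to b\\
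4 & \{B.b,C.a\} & \ab & 0 & 0 & \HI & \ab & C\colon a\to b\\
5 & s & \ab & \ab & 0 & \HI & \ab & M\colon o\to h\\
6 & \{M.h,D.h\} & \ab & \ab & 0 & 0 & \ab & D\colon h\to o\\
7 & r & \ab & \ab & \HI & 0 & \ab & U\colon b\to a\\
8 & \{U.a,M.\ell\} & \ab & \ab & \HI & 0 & 0 & M\colon \ell\to o\\
9 & s & \ab & \ab & \HI & \LO & 0 & U\colon c\to d\\
10 & b & \ab & \ab & \HI & \LO & \cd &
\end{array}
\]
The robot can leave this walk only in the four rows at $r$ or $s$, by using the third location of the hallway.
\begin{itemize}
\item In row 2, it can take $b\to a$ in $U$, and arrives at $M.\ell$.
\item In row 5, it can take the leak $c\to a$ in $U$, and arrives at $M.\ell$.
\item In row 7, it can take the leak $c\to a$ in $B$, and arrives at $D.\ell$.
\item In row 9, it can take $b\to a$ in $C$ and then in $B$, and arrives at $D.\ell$.
\end{itemize}
In each case the merge it reaches is in state $\HI$, so the robot can only retrace its steps. We have therefore listed all reachable positions. In them, location $a$ of a leaky half lock is visited only in states $0$ and $\cb$, location $b$ only in state $\ab$, and no merge is in state $\HI'$. So they are all safe.

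The transition $(0,c)\lr(\cd,d)$ is a single move in $C$. A robot entering $\varphi(\ab)$ at $c$ takes $c\to a$ in $C$, then $b\to a$ in $B$, and is stopped at $D.\ell$. These positions are safe, so $(\ab,c)$ is blocked, as required. The other pairs that are not forbidden are $(0,b)$, $(0,d)$, $(\ab,a)$, $(\ab,d)$, $(\cd,b)$, and $(\cd,c)$. In each of them, no move is possible at the terminal.

For the drawing, place $D,M,s,C,B$ clockwise on a ring. Since $B$ and $C$ are parallel, all remaining ends can point outward, in the order
\[
D.o,\ M.\ell,\ s,\ C.d,\ C.c,\ B.d,\ B.c.
\]
Gluing $U$, with order $(c,a,b,d)$, to $M.\ell$ and $s$ replaces those two ends by $U.b,U.d$. Now $B.c,D.o,U.b$ are consecutive and can be joined to form $r$. The terminals remain in the order $(b,d,c,a)$, which is parallel.
\end{proof}

A half lock is known to block in only one of its two occupied states. To get mutual exclusion, we use two half locks as entrances to a common ring. Each entrance leads to the low input of one merge, and from there through the high input of the other. The half locks ensure that the robot cannot take the wrong exit. Changing the cyclic order by way of a shared loop is an idea from the conversion of parallel to antiparallel 2-toggles in~\cite{DGLR}.

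\begin{lemma}\label{lem:ring}
Parallel half locks and merges simulate an antiparallel L2T.
\end{lemma}

\begin{proof}
Take half locks $U_1,U_2$ and merges $M_1,M_2$. For $i=1,2$, form the hallways
\[
\{U_i.a,\,M_i.\ell\}\qquad\text{and}\qquad s_i=\{M_{3-i}.o,\ U_i.c,\ M_i.h\}.
\]
The terminals are $a=U_1.b$, $b=U_1.d$, $c=U_2.b$, and $d=U_2.d$. Place $s_1,M_1,s_2,M_2$ on a ring, and glue each $U_i$ to the consecutive outward ends $s_i,M_i.\ell$. This leaves the antiparallel order $(b,a,d,c)$.

List states in the order $U_1,M_1,M_2,U_2$, and put
\[
\varphi(0)=(\ab,0,0,\ab),\qquad
\varphi(\ab)=(\cd,\LO,\HI,\ab),\qquad
\varphi(\cd)=(\ab,\HI,\LO,\cd).
\]
A robot entering $\varphi(0)$ at $a$ takes $b\to a$ in $U_1$ and $\ell\to o$ in $M_1$, and arrives at $s_2$. There $U_2.c$ is blocked. So it continues by $h\to o$ in $M_2$ to $s_1$, in configuration $(0,\LO,\HI,\ab)$. From here, $c\to d$ in $U_1$ leads to terminal $b$ in configuration $\varphi(\ab)$.

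The only other way forward at $s_1$ is $M_1.h$. For a merge of the first kind, it is blocked. For the second kind, the robot takes $h\to\ell$ in $M_1$ and $a\to b$ in $U_1$. It is then back at terminal $a$, in configuration
\[
e_1=(\ab,\HI',\HI,\ab).
\]
These are all the reachable positions. They are safe: $U_1.a$ is visited only with $U_1$ in state $0$, the location $U_2.a$ is not visited, and no merge is in state $\HI'$ while the robot is at $s_1$ or $s_2$.

In both $\varphi(\ab)$ and $e_1$, a robot entering at $c$ takes $b\to a$ in $U_2$ and is stopped at $M_2.\ell$, in a safe position. No move is possible from $b$ or $d$ in $\varphi(0)$ or $e_1$, or from $a$ or $d$ in $\varphi(\ab)$.

Exchanging the indices gives the same description for entrance $c$, with a configuration $e_2$ in place of $e_1$. Let $\Sigma$ consist of the three configurations $\varphi(q)$ and, for merges of the second kind, $e_1$ and $e_2$. Setting $\pi(e_1)=\pi(e_2)=0$ satisfies Definition~\ref{def:sim}.
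\end{proof}

\subsection{Planarity}\label{sec:planar}

Lemma~\ref{lem:extract} gives no control over the cyclic order of the leaky half lock, while Lemma~\ref{lem:seal} needs the parallel order to avoid crossings. We convert the other two orders in two steps.

\begin{lemma}\label{lem:symm}
An antiparallel or crossing leaky half lock realizes an antiparallel leaky lock.
\end{lemma}

\begin{proof}
Take copies $X_1,X_2$ with hallways $\{X_1.d,X_2.a\}$ and $\{X_1.a,X_2.d\}$. The terminals are $a=X_1.c$, $b=X_2.b$, $c=X_2.c$, and $d=X_1.b$. Gluing two antiparallel copies, each with order $(d,a,b,c)$, leaves the terminals in the order $(d,a,b,c)$. Gluing two crossing copies, each with order $(d,a,c,b)$, leaves $(a,d,c,b)$. Both results are antiparallel.

Represent the states $0,\ab,\cd,\cb,\ad$ by
\[
(0,0),\quad(\cd,\ab),\quad(\ab,\cd),\quad(0,\cb),\quad(\cb,0).
\]
All walks are forced. The transition $(0,a)\lr(\ab,b)$ is $c\to d$ in $X_1$ followed by $a\to b$ in $X_2$. The transition $(\ab,c)\lr(\cb,a)$ is $c\to a$ in $X_2$ followed by $d\to c$ in $X_1$. Both walks are safe, since they visit $X_2.a$ only in states $0$ and $\cb$, visit $X_2.b$ only in state $\ab$, and never visit $X_1.a$ or $X_1.b$. The other two transitions are symmetric. For every remaining pair that is not forbidden, no move is possible at the terminal.
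\end{proof}

In the second step, we replace the traversal $c\to d$ of one leaky lock by a passage that crosses it and then crosses back. Such a passage can run in the opposite direction in the plane.

\begin{lemma}\label{lem:turn}
An antiparallel leaky lock realizes a parallel leaky half lock.
\end{lemma}

\begin{proof}
Take copies $U,V,X$ with hallways
\[
\{U.d,V.d\},\qquad \{U.a,V.c\},\qquad \{U.c,X.d\},\qquad \{V.a,X.c\}.
\]
The terminals are $a=X.a$, $b=X.b$, $c=U.b$, and $d=V.b$. Gluing $U$, with order $(d,a,b,c)$, to $V$, with order $(c,d,a,b)$, leaves $(U.b,U.c,V.a,V.b)$. Gluing $X$, with order $(c,d,a,b)$, to the middle two ends leaves $(V.b,U.b,X.a,X.b)$. This is the parallel order $(d,c,a,b)$.

Listing states in the order $U,V,X$, represent $0,\ab,\cd,\cb$ by
\[
(\ab,\ad,0),\quad(\ab,\ad,\ab),\quad(\ad,\ab,0),\quad(0,\cd,\cb).
\]
Again all walks are forced. The transition $(0,a)\lr(\ab,b)$ is a single move in $X$. The transition $(0,c)\lr(\cd,d)$ is the walk
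\begin{align*}
(\ab,\ad,0)
&\xrightarrow{U\colon b\to a}(0,\ad,0)
\xrightarrow{V\colon c\to a}(0,\cd,0)
\xrightarrow{X\colon c\to d}(0,\cd,\cd)\\
&\xrightarrow{U\colon c\to d}(\cd,\cd,\cd)
\xrightarrow{V\colon d\to c}(\cd,0,\cd)
\xrightarrow{U\colon a\to c}(\ad,0,\cd)\\
&\xrightarrow{X\colon d\to c}(\ad,0,0)
\xrightarrow{V\colon a\to b}(\ad,\ab,0).
\end{align*}
The transition $(\ab,c)\lr(\cb,a)$ begins with the same two moves and ends with the leak $c\to a$ in $X$. In these walks, location $d$ of a copy is visited only in state $\cd$, and location $b$ only in state $\ab$, so they are safe. For every remaining pair that is not forbidden, no move is possible at the terminal.
\end{proof}

\subsection{PSPACE-hardness}\label{sec:hard}

\begin{theorem}\label{thm:sim}
Every interacting button-free reversible deterministic gadget, with any cyclic order of its locations, simulates an L2T without crossings.
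\end{theorem}

\begin{proof}
By Lemma~\ref{lem:extract}, we may assume that the gadget realizes a leaky half lock and a merge. By Lemmas~\ref{lem:symm} and~\ref{lem:turn}, we may take the leaky half lock to be parallel. Lemma~\ref{lem:seal} then gives a parallel half lock, and Lemma~\ref{lem:ring} gives an L2T. These constructions compose by Lemma~\ref{lem:subst}.
\end{proof}

We combine this with the following known result.

\begin{theorem}[{\cite[Section~2]{DHL}}]\label{thm:dhl}
1-player motion planning with any finite set of gadgets is in PSPACE. For each of the three cyclic orders of the L2T, 1-player planar motion planning with that gadget is PSPACE-complete.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G\in S$ is interacting, and take the network given by Theorem~\ref{thm:sim}. In a planar system of L2Ts with the same cyclic order, replace each L2T in state $q$ by this network in configuration $\varphi(q)$. The result is a planar system of copies of $G$, larger by a constant factor. By the first condition of Definition~\ref{def:sim}, a solution of the old system gives a solution of the new one. By the second, $\pi$ projects a solution of the new system to a solution of the old one. Part~1 follows from Theorem~\ref{thm:dhl}.

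If no gadget is interacting, Theorem~\ref{thm:easy} reduces the problem to directed reachability. If every traversal of every state is available in both directions, the graph is undirected, and the problem is in L by Reingold's theorem~\cite{Reingold}. Otherwise, some state has $x\to y$ but not $y\to x$. The restriction to $\{x,y\}$ is non-interacting, so by Theorem~\ref{thm:easy} it can replace each edge of a directed graph without changing reachability. This proves NL-hardness.
\end{proof}

\section{Buttons and Nondeterminism}\label{sec:limits}

In this section, we show that each hypothesis of Theorem~\ref{thm:main} is needed. For reversibility this is known: a deterministic tunnel gadget with an acyclic state-transition graph, in which one tunnel opens another, has an NP-complete motion planning problem~\cite[Section~5]{DHL}. For the other two hypotheses we use a door controlled by a switch. The circuit reduction is the standard one for such doors; see Viglietta~\cite{Viglietta}.

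\begin{theorem}\label{thm:limits}
There is a reversible deterministic gadget with a button whose 1-player motion planning problem is P-complete under logarithmic-space reductions. There is also a reversible nondeterministic 2-tunnel gadget with this property.
\end{theorem}

\begin{proof}
Both gadgets have the states \emph{open} and \emph{closed}, and a door $(\mathit{open},x)\lr(\mathit{open},y)$. The switch of the first gadget is the button $(\mathit{closed},u)\lr(\mathit{open},u)$. The switch of the second is a tunnel with transitions $(q,u)\lr(q',v)$ for all states $q,q'$. The robot can cross this tunnel and set the state at will. We may therefore treat $u$ and $v$ as connected, and the two problems become the same.

Let $R$ be the least set of hallways that contains the start and is closed under crossing any door that is initially open or has its switch in $R$. This set can be computed in polynomial time, and the robot cannot leave it. A robot that opens every door it can, and closes none, can always return to a hallway it has visited. By induction it reaches all of $R$. So the problem is in P.

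For hardness, reduce from the monotone circuit value problem, which is P-complete~\cite{Goldschlager}. Give each gate and each input a hallway, and connect those of the true inputs to the start. Join the start to the hallway of each AND gate by two closed doors in series, and to that of each OR gate by two closed doors in parallel. Put the switches of these two doors in the hallways of the gate's two inputs. A gate's hallway lies in $R$ exactly when the gate is true. Place the goal at the output gate.
\end{proof}

Neither problem is in NL unless $\mathrm{NL}=\mathrm{P}$, and neither is PSPACE-hard unless $\mathrm{P}=\mathrm{PSPACE}$.

\section{Applications}

For gadgets with three locations, the criterion can be read from one state at a time. The following corollary completes, for button-free gadgets with any number of states, the study begun in~\cite{DGLR}.

\begin{corollary}\label{cor:three}
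Let $G$ be a button-free reversible deterministic gadget. If some state has traversals $a\to b$ and $b\to d$ with $d\neq a$, then planar motion planning with $G$ is PSPACE-complete. If no state does and $G$ has three locations, then motion planning with $G$ is in NL.
\end{corollary}

\begin{proof}
After $a\to b$, entering at $b$ leads to $a$. So $b\to d$ is destroyed, and $G$ is interacting. Conversely, the first paragraph of the proof of Lemma~\ref{lem:four} shows that an interacting gadget with three locations has a witness with $c=b$, which is such a pair of traversals. Apply Theorem~\ref{thm:main}.
\end{proof}

For example, a $k$-spinner sends the robot from location $i$ to $i+1$ modulo $k$ in one state and to $i-1$ in the other, changing state each time. For every $k\geq3$, the traversals $1\to2$ and $2\to3$ make it hard. This recovers the 1-player hardness of spinners that follows from~\cite{DGLR,TH,DHHL}.

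As another example, identify two locations of the L2T in~\eqref{eq:l2t}. Identifying the exits $b$ and $d$ gives the reversible fan-in, whose problem is in NL. Identifying the exit $b$ with the entrance $c$ gives a gadget whose problem is PSPACE-complete, even in the plane.

Finally, Ani et al.~\cite[Theorem~4.1]{Reconf} prove that for reversible gadgets, PSPACE-completeness of reaching a location implies PSPACE-completeness of reaching a prescribed configuration. So that problem is also PSPACE-complete for every gadget covered by Theorem~\ref{thm:sim}.

\section{Open Problems}

\begin{enumerate}
\item Is motion planning with every finite set of reversible gadgets either in P or PSPACE-complete? Theorem~\ref{thm:limits} leaves this possible. We do not know the answer even for deterministic gadgets with buttons.
\item Does every interacting button-free reversible deterministic gadget make the 2-player game EXPTIME-complete and the team game undecidable, as interacting tunnels do~\cite{DHL}? Our networks assume that only one robot is inside at a time.
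\item Which of these gadgets remain hard when every hallway has at most two locations? Only Lemmas~\ref{lem:seal} and~\ref{lem:ring} and the reduction behind Theorem~\ref{thm:dhl} use larger hallways.
\end{enumerate}

\end{document}
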